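# Stably exotic surfaces from knotted bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hayden's theorem that, in every genus $g\ge1$, there are exotic surfaces in $B^4$ that universal Khovanov homology distinguishes after one internal stabilization. The proof uses no computer calculation, no Kirby calculus, and no classification of topological surfaces. We add bands to two standard ribbon disks and tie a topologically slice knot into each band.

## 1. Introduction

Surfaces are oriented and properly embedded, and their isotopies are ambient and rel boundary. Bands and 1-handles respect orientations. A *stabilization* of a surface is surgery along an embedded, possibly knotted, 1-handle.

Let $BN$ denote Bar-Natan homology over $R=\mathbb F_2[H]$. A smooth surface $F\subset B^4$ induces a map $R\to BN(\partial F)$, and we write $[F]$ for the image of $1$. We reprove the main theorem of [H1].

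**Theorem A (Hayden).** *For every $g\geq1$ there are smooth connected genus-$g$ surfaces $F,F'\subset B^4$, bounded by the same knot, that are topologically but not smoothly isotopic and remain so after one stabilization. The stabilized surfaces induce distinct maps on universal Khovanov homology, indeed on both reduced and unreduced Bar-Natan homology over $\mathbb F_2[H]$.*

### Previous results

Hayden's proof tracks a Khovanov cycle through a movie and uses computer calculations for knots given by diagrams with 46 and 64 crossings. It then finds two equivariant intersection forms, using Kirby calculus and computer algebra, and applies the Conway–Powell classification [CP]. I know of no other proof of the full statement.

Guth [G] and Guth–Hayden–Kang–Park [GHKP] found exotic disks that survive any prescribed number of stabilizations. Their obstruction comes from knot Floer homology and does not give the Khovanov statement. The paper [GHKP] also gives disks that $BN$ distinguishes after one stabilization, but those disks are not topologically isotopic. That argument also uses a computer; see [H2].

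### What is new

Let $\operatorname{ord}(J)$ be the least $k\geq0$ such that $H^k$ annihilates the torsion of $BN(J)$.

**Theorem B.** *Let $g\ge1$, and let the knot $J$ be the closure of a braid on $2g+1$ strands. There are topologically isotopic, connected, genus-$g$ ribbon surfaces $F,F'\subset B^4$, bounded by the same knot, such that*
$$H^j[F]\ne H^j[F']\qquad\text{for }0\le j<\operatorname{ord}(J).$$

Theorem A follows, for all $g$ at once, by taking $J$ to be the torus knot $T_{3,4}$. The only knot-specific homology calculation we need is its reduced Khovanov homology, which has rank five.

Let $b$ be a finite family of disjoint bands on the boundary of a surface $D$. Write $bD$ for the surface obtained by adding the saddle cobordism of $b$ in an external collar. Write $b^Q$ for the family obtained by tying a knot $Q$, with framing zero, into each band. Theorem B follows from three independent statements.

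**Proposition 1.** *Let $D,D'$ have the same boundary. If $bD$ and $bD'$ are smoothly isotopic and $Q$ is topologically slice, then $b^QD$ and $b^QD'$ are topologically isotopic.*

**Proposition 2.** *For every family $b$ of bands on a knot $K$, there is a topologically slice knot $Q$ such that the saddle cobordism of $b^Q$ induces an injective map on $BN(K)$.*

**Proposition 3.** *For $J$ and $g$ as in Theorem B, there are ribbon disks $D,D'$ bounded by a knot $K$, and a family $b$ of $2g$ bands on $K$, such that:*

1. *$bD$ and $bD'$ have connected boundary and are smoothly isotopic;*
2. *$H^j[D]\neq H^j[D']$ for $0\le j<\operatorname{ord}(J)$.*

### Sources of ideas

Our disks are the summand-swapping disks that Juhász–Zemke [JZ] studied in Floer homology. The use of torsion order follows Alishahi [A] and Sarkar [Sa]. Tying positive knots into bands goes back to Rudolph (see [LN]), and related constructions of exotic surfaces appear in [HK+] and [HKMPS]. The homotopies in Section 4 are the usual basepoint-moving homotopies [HN, A]. Their higher coherence is used, in a different form, in [LS1].

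## 2. Standard facts

We use the Frobenius algebra $\mathcal A=R[X]/(X^2+HX)$, where $X$ and $H$ have quantum degree $-2$. We write $C(S)$ for the Bar-Natan complex of a link or tangle diagram $S$, and $X_p$ for the dot operator at a point $p$. The neck-cutting relation says that a tube joining the sheets through $p$ and $p'$ equals $X_p+X_{p'}+H$. A bar denotes the mirror image with reversed orientation.

**(F1) Functoriality and duality** [BN, CMW]. Tangle cobordisms induce chain maps whose homotopy classes are smooth isotopy invariants, compatibly with composition and gluing. For tangles $S,S'$ with the same endpoints, the homotopy classes of chain maps of all degrees form the module
$$\operatorname{Hom}(C(S),C(S'))\cong BN(\bar S\cup S').$$
The map of a cobordism corresponds to its class as a surface in $B^4$. Precomposition with a cobordism corresponds to applying its reversed mirror image to $\bar S$. The isomorphism and its inverse are obtained by bending the identity cobordism of $S$.

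**(F2) Stabilization** [A, Corollary 2.3], [LS2, Proposition 6.11]. Any stabilization of a connected surface $F$ has class $H[F]$. This is a consequence of neck cutting.

**(F3) The Rasmussen invariant** [Ra, KWZ]. For a knot $K$, the quotient $BN(K)/\text{torsion}$ is free on two generators, of quantum degrees $s(K)\pm1$. Here $s$ is taken over $\mathbb F_2$. A connected genus-$g$ cobordism between knots induces an injection of degree $-2g$ on these quotients.

Let $\operatorname{Wh}(P,N)$ be the positively clasped $N$-twisted Whitehead double of $P$, and let $TB$ be the maximal Thurston–Bennequin number. Then $s(\operatorname{Wh}(P,N))=2$ whenever $N\le TB(P)$ [LN, Theorem 2].

**(F4) Reduced homology** [W]. There is a splitting $C(K)\cong\widetilde C(K)\otimes_R\mathcal A$. It is given by substituting $X+X_p$ for $X$ on all circles not containing the basepoint $p$. This substitution preserves the Frobenius structure, so the splitting is natural for pointed cobordisms. In particular, for connected $F$, the class $[F]$ is the reduced class tensored with $1$.

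The reduced complex of a connected sum is the tensor product of the reduced complexes. Since $\widetilde{BN}(\bar J)$ has a free summand, the Künneth theorem gives
$$\operatorname{ord}(J\#\bar J)\geq\operatorname{ord}(J).$$

**(F5) The knot $T_{3,4}$.** Its reduced Khovanov homology over $\mathbb F_2$ has five generators, in bidegrees
$$(0,6),\quad(2,10),\quad(3,12),\quad(4,12),\quad(5,16).$$
For calculations by hand, see [Be, Theorem 4.12] or [Sc]. The reduced Bar-Natan complex is homotopy equivalent to a free complex on these generators. Its homology is torsion outside homological degree zero, so the last differential is nonzero. By the gradings, it is multiplication by $H^2$. Hence $\operatorname{ord}(T_{3,4})\geq2$.

**(F6) Freedman's theorem** [FQ, 11.7B]. A knot with Alexander polynomial one is *topologically slice*: its zero-framed neighborhood $S^1\times D^2\subset S^3$ extends to a topological embedding $D^2\times D^2\to B^4$ meeting $S^3$ only in that neighborhood.

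**(F7) Trivial disks** [L], [Ka, Proposition 8.6]. Two systems of boundary-parallel disks in $B^4$ with the same boundary are smoothly isotopic.

## 3. Proof of Proposition 1

We slide each saddle along a topological concordance from the knotted band to the original band.

For each band choose a thin neighborhood $Z=[-2,2]\times D^2$. It meets $K=\partial D$ in a pair of arcs $E$, which avoid the middle part $Z_0=[-1,1]\times D^2$. Let $B_0$ be a wider cylinder around $Z_0$, disjoint from $K$, with $B_0\cap Z=Z_0$. Make these choices disjointly for different bands. Tying $Q$ into the band means applying a knotted, zero-framed embedding $\phi:Z_0\to B_0$ that is the inclusion near the two ends.

View $Z_0\times[0,1]$ as the product of the square $[-1,1]\times[0,1]$ with $D^2$. Map it to $\partial(B_0\times[0,1])\cong S^3$ over the boundary of the square, using $\phi$ on the top side and the inclusion on the other three sides. This is a zero-framed neighborhood of $Q$. Since $Q$ is topologically slice, it extends to an embedding
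$$\Phi:Z_0\times[0,1]\longrightarrow B_0\times[0,1].$$
After adding collars, we may assume that $\Phi=\phi\times\mathrm{id}$ near the top side and that $\Phi$ is the inclusion near the other three. Extend $\Phi$ by the inclusion to $Z\times[0,1]$.

For $0<t<1$, let $\sigma_t\subset Z\times[0,1]$ be the cobordism starting at $E$ that attaches the band at time $t$. Let $G_t\subset S^3\times[0,1]$ be obtained from $K\times[0,1]$ by replacing each $E\times[0,1]$ with $\Phi(\sigma_t)$.

Any two $\sigma_t$ differ by an isotopy supported in the interior of $Z\times[0,1]$. Conjugating by $\Phi$ and extending by the identity shows that all the $G_t$ are topologically isotopic.

For $t$ near $1$, we have $D\cup G_t=b^QD$ and $D'\cup G_t=b^QD'$. For $t$ near $0$, the surfaces $D\cup G_t$ and $D'\cup G_t$ meet the ball $B^4\cup(S^3\times[0,2t])$ in $bD$ and $bD'$, and they agree outside it. They are therefore isotopic by hypothesis. $\square$

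## 4. Proof of Proposition 2

We construct a left inverse for highly twisted bands, and then compare knotted bands with twisted ones.

Shrink the bands along their cores, dragging $K$ along. This gives a diagram of $K$ in which each band is short, flat, and contained in a small disk meeting $K$ in a crossingless pair of arcs $E$. Band surgery replaces $E$ with the other crossingless tangle $V$. Let $V_Q$ be the result of using the knotted band instead, and let $\tau$ be the result of using the band with $N$ right-handed full twists.

Choose points $p,p'$, one on each arc of $E$. The standard calculation for a two-strand twist ([Kh, §6.2], [Sc, §3]) gives, up to grading shifts,
$$C(\tau)\simeq\mathcal T=\Big(V\xrightarrow{\text{saddle}}E_{2N-1}\xrightarrow{a_{2N-1}}\cdots\xrightarrow{a_2}E_1\xrightarrow{a_1}E_0\Big),$$
where each $E_j$ is a copy of $E$ and
$$a_j=X_p+X_{p'}+(j-1)H.$$
Let $\iota:C(E)\to\mathcal T$ be the inclusion of $E_0$. Let $C'$ be the complex obtained from the diagram of $K$ by inserting $\mathcal T$ at every band. The maps $\iota$ together give a chain map $\boldsymbol\iota:C(K)\to C'$.

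**Step 1. For large $N$, the chain map $\boldsymbol\iota$ has a left inverse.**

Fix one band. Follow $K$ from $p$ to $p'$, and mark points $p=p_0,p_1,\dots,p_m=p'$ on the successive edges of the diagram. The number $m$ is even. Indeed, the checkerboard color to the left of $K$ changes at each crossing, and it is the same at $p$ and $p'$ because the band respects orientations.

Let $h_i:C(K)\to C(K)$ be the reverse saddle at the $i$th crossing passed. It maps the 1-resolution of that crossing to the 0-resolution, and it vanishes on the 0-resolution. The $h_i$ commute with one another and with all dots. Put $u_i=X_{p_{i-1}}+X_{p_i}+H$. Then
$$[d,h_i]=u_i,\qquad u_ih_i=Hh_i,\qquad \sum_i u_i=X_p+X_{p'}.$$
The first identity is neck cutting, since a saddle followed by its reverse is a tube. The second holds because both dots lie on the same sheet of the saddle. The third holds because $m$ is even.

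Let $e_j$ be the $j$th elementary symmetric polynomial in $h_1,\dots,h_m$, and let $e_j^{(i)}$ be the same polynomial with $h_i$ omitted. Thus $e_0=1$, and $e_j=0$ for $j<0$ or $j>m$. For $j\geq1$, the Leibniz rule gives
$$
\begin{aligned}
{}[d,e_j]&=\sum_i u_i\,e^{(i)}_{j-1}
=\sum_i u_i\big(e_{j-1}+h_ie^{(i)}_{j-2}\big)\\
&=(X_p+X_{p'})e_{j-1}+(j-1)He_{j-1}
=a_je_{j-1}.
\end{aligned}\tag{1}
$$

Do this for each of the $\ell$ bands, writing $e_{\nu,j}$ for the operators of band $\nu$. Choose $N$ so that $2N-1>m$ for every band.

As a module, $C'$ has one summand for each choice of a term of $\mathcal T$ at every band. The summand indexed by $(E_{j_1},\dots,E_{j_\ell})$ is a copy of $C(K)$. On this summand define $r:C'\to C(K)$ by
$$r=e_{1,j_1}\cdots e_{\ell,j_\ell}.$$
On the summands involving a $V$, set $r=0$.

On summands of the first kind, (1) and the Leibniz rule say exactly that $r$ commutes with the differentials. The differential of a summand of the second kind lands in summands involving a $V$ or an $E_{2N-1}$, and $r$ vanishes on all of these. So $r$ is a chain map, and $r\boldsymbol\iota=\mathrm{id}$.

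**Step 2. For a suitable topologically slice $Q$, the map $\iota$ factors up to homotopy through the saddle map $\sigma:C(E)\to C(V_Q)$.**

The untwisted positive Whitehead double of the right-handed trefoil has Alexander polynomial one and $TB\geq1$ [Ru]. Let $P$ be the connected sum of $N$ copies of it. Legendrian connected sum gives $TB(P)\geq N$. Set $Q=\bar P$, which is topologically slice by (F6).

It suffices to show that
$$\sigma^*:\operatorname{Hom}(C(V_Q),C(\tau))\longrightarrow\operatorname{Hom}(C(E),C(\tau))$$
is surjective. The link $\bar V_Q\cup\tau$ bounds an annulus $Y$ with core $P$ and framing $N$, and $\bar E\cup\tau$ is an unknot $U$. By (F1), $\sigma^*$ is the map $BN(\partial Y)\to BN(U)$ of the saddle that cuts the annulus.

The knot $\operatorname{Wh}(P,N)$ bounds the plumbing of $Y$ with a Hopf band. Cutting the Hopf band and then $Y$ gives a connected genus-one cobordism
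$$\operatorname{Wh}(P,N)\longrightarrow\partial Y\longrightarrow U.$$
By (F3), modulo torsion it induces an injection of degree $-2$ from a free module with generators in degrees $3,1$ to one with generators in degrees $1,-1$. Counting dimensions in each degree shows that this injection is onto. Since $BN(U)$ is torsion-free, $\sigma^*$ is onto.

**Conclusion.** Choose $f:C(V_Q)\to\mathcal T$ with $f\sigma\simeq\iota$. Compose the cobordism map of $b^Q$ with $f$ at every band, and then with $r$. The result is homotopic to $r\boldsymbol\iota=\mathrm{id}$. So the cobordism map is injective on homology. $\square$

## 5. Proof of Proposition 3

A link that is symmetric under a reflection bounds the surface swept out by rotating one half onto the other through the fourth dimension. We use links with two such symmetries.

### Two tangles

Put $n=2g+1$, and write $J$ as the closure $\widehat\beta$ of an $n$-braid $\beta$. In $\mathbb R^3$, consider the counterclockwise circles
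$$O_i=\{x^2+y^2=1,\ z=i\},\qquad 1\le i\le n.$$
They meet the quadrant $\{x,y\geq0\}$ in a trivial braid.

Place $\widehat\beta$ in the interior of this quadrant, outside the unit cylinder, with an unbraided stretch running antiparallel to the circles. Join the $i$th strand of that stretch to $O_i$ by a short horizontal band, for each $i$.

Surgery on all $n$ bands gives the braid $\beta$, as a tangle in the quadrant. Surgery on the first band alone gives a tangle $T$, which is the trivial braid with $J$ tied into its first strand. The remaining $n-1=2g$ bands form a family $c$ that turns $T$ into $\beta$.

### The surfaces

For $S_1,\dots,S_4\in\{T,\beta\}$, let $L(S_1,S_2,S_3,S_4)$ be the link with $S_i$ in the $i$th quadrant, carried there by the reflections $x\mapsto-x$ and $y\mapsto-y$. Orient it to agree with the circles $O_i$. Let $c_i$ be the copy of the family $c$ in quadrant $i$, and let $c_i^*$ be the dual family, which turns $\beta$ back into $T$.

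Identify $B^4$ minus a boundary point with $\{(x,y,z,w):w\geq0\}$. For $S\in\{T,\beta\}$, the link $L=L(S,S,S,S)$ bounds two systems of ribbon disks:
$$\Sigma_x(S)=\{(\sqrt{x^2+w^2},\,y,\,z)\in L\},\qquad
\Sigma_y(S)=\{(x,\,\sqrt{y^2+w^2},\,z)\in L\}.$$
Define
$$K=L(T,\beta,T,T),\qquad D=c_2\Sigma_x(T),\qquad D'=c_2\Sigma_y(T),\qquad b=c_4.$$

To identify these surfaces, note that $L(T,T,T,T)$ consists of a knot $K_0=J\#\bar J\#J\#\bar J$ and the circles $O_2,\dots,O_n$. Let $D_x$ and $D_y$ be the components of $\Sigma_x(T)$ and $\Sigma_y(T)$ bounded by $K_0$.

In both systems, the other components are the hemispheres $\{x^2+y^2+w^2=1,\ z=i\}$ for $i\geq2$. The region $x^2+y^2+w^2<1$ misses all the surfaces and bands. So each hemisphere is a trivial birth, and it cancels against the one band of $c_2$ attached to it.

Thus $D$ and $D'$ are obtained from $D_x$ and $D_y$ by adding the trace of one and the same isotopy from $K_0$ to $K$. In particular, they are ribbon disks.

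### Proof of (1)

The boundary of $bD$ is $L(T,\beta,T,\beta)$. This is the closure of $\beta^{-2}$ with two local knots tied in. It is connected, because the square of an $n$-cycle is an $n$-cycle when $n$ is odd.

Rotating the half-space $\{x\geq0,\ w=0\}$ through angles from $0$ to $\pi$ in the $(x,w)$-plane sweeps out $\{w\geq0\}$. This lets us read our surfaces as movies of tangles. A surface bounded by $L(S_1,S_2,S_3,S_4)$ becomes a movie from $(S_1,S_4)$ to $(S_2,S_3)$, where a pair lists the tangles in the two quadrants of the half-space.

The surface $\Sigma_x(S)$ is the constant movie $(S,S)$. Hence $bD=c_4c_2\Sigma_x(T)$ is the movie
$$(T,\beta)\longrightarrow(T,T)\longrightarrow(\beta,T).$$
The two steps take place in different quadrants, so an isotopy exchanges their order:
$$(T,\beta)\longrightarrow(\beta,\beta)\longrightarrow(\beta,T).$$
This is the movie of $c_1^*c_3^*\Sigma_x(\beta)$.

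Rotation in the $(y,w)$-plane gives movies from $(S_1,S_2)$ to $(S_4,S_3)$, and the same argument applies. We obtain smooth isotopies
$$bD\cong c_1^*c_3^*\Sigma_x(\beta),\qquad bD'\cong c_1^*c_3^*\Sigma_y(\beta).$$

The tangle $(\beta,\beta)$ is a braid followed by its inverse, so it is isotopic rel endpoints to $n$ semicircles. Therefore $\Sigma_x(\beta)$ and $\Sigma_y(\beta)$ are both systems of boundary-parallel disks. They have the same boundary, so they are isotopic by (F7). This proves (1).

### Proof of (2)

It suffices to treat $D_x$ and $D_y$. Read both as movies using the rotation in the $(x,w)$-plane. They are then cobordisms from the long knot $W=J\#\bar J$ to itself.

The disk $D_x$ is the identity cobordism. The middle frame of $D_y$ is the unknotted arc
$$D_y\cap\{x=0\}=\{x=0,\ y^2+w^2=1,\ z=1,\ w\geq0\}.$$
So the endomorphism $\psi$ of $BN(W)$ induced by $D_y$ factors through the torsion-free module $BN(U)$. In particular, $\psi$ vanishes on torsion.

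Suppose that $H^j[D_x]=H^j[D_y]$. Then (F1) gives $H^j\,\mathrm{id}=H^j\psi$, so $H^j$ annihilates the torsion of $BN(W)$. By (F4),
$$j\geq\operatorname{ord}(W)\geq\operatorname{ord}(J).\qquad\square$$

## 6. Proofs of the theorems

**Proof of Theorem B.** Take $D,D',b$ from Proposition 3 and $Q$ from Proposition 2. Set
$$F=b^QD,\qquad F'=b^QD'.$$
Each is a ribbon disk with $2g$ bands attached, and their common boundary is connected. So each is a ribbon surface of genus $g$. They are topologically isotopic by Propositions 1 and 3(1).

For $j<\operatorname{ord}(J)$, the class $H^j([D]-[D'])$ is nonzero by Proposition 3(2). Its image under the injection of Proposition 2 is $H^j([F]-[F'])$, which is therefore nonzero. $\square$

**Proof of Theorem A.** The knot $T_{3,4}$ is a closed 3-braid. By Markov stabilization, it is a closed $(2g+1)$-braid for every $g\geq1$. Theorem B and (F5) give topologically isotopic genus-$g$ surfaces with
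$$[F]\neq[F']\qquad\text{and}\qquad H[F]\ne H[F'].$$

So $F$ and $F'$ are not smoothly isotopic. By (F2), any stabilization of $F$ and any stabilization of $F'$ induce distinct maps on $BN$, so they are not smoothly isotopic either. By (F4), their reduced maps also differ. Their maps in the integral universal theory differ even up to sign, since those classes specialize to the classes over $\mathbb F_2[H]$.

It remains to see that the stabilized surfaces are topologically isotopic. The surfaces $F$ and $F'$ agree in a collar of $S^3$, which we may take to be fixed by the topological isotopy. Attaching the same 1-handle to both inside this collar, for example a trivial one, gives topologically isotopic surfaces.

Every stabilization of either surface is of this form up to smooth isotopy. Indeed, the exterior of a ribbon surface is built from a collar on the knot exterior by handles of index at least two, so any arc can be moved into the collar by general position. Thus $F$ and $F'$ remain exotic after one stabilization. $\square$
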